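\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
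\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Fourier duality and monodromy for isoresidual fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differentials, isoresidual fibration, Hurwitz spaces, Fourier transform, monodromy}

\begin{document}

\begin{abstract}
We show that the Gauss--Manin complex of the isoresidual fibration is a Fourier transform, in every genus. For abelian differentials the dual family is made of Hurwitz spaces. For $k$-differentials with poles of order $-k$ it is made of strata of $(k-1)$-differentials. We apply this duality to differentials with prescribed multiple zeros and many simple poles of prescribed residues. The cohomology of these loci agrees with that of the moduli space of curves up to a bounded distance from the middle degree. In the middle degree it has a constituent with full symplectic or orthogonal monodromy. For one zero of odd order on the Riemann sphere, this constituent is the whole primitive cohomology of a projective compactification.
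\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $k$-differential on a compact Riemann surface is a meromorphic section of the $k$-th power of the canonical bundle $K$. Fixing the genus and the orders of the singularities defines a stratum \cite{BCGGM}. Recording the $k$-residues at the poles defines the residual map of the stratum, whose fibers are the \emph{isoresidual fibers}.

Finite isoresidual fibers were counted in \cite{GT,CP} for $k=1$, and by Chen, Gendron, Prado and Tahar \cite{CGPT2} for $k\geq2$. In arbitrary dimension, Chen, Mullane, Salter and Tahar \cite{CMST} proved that the residual map is a topological fibration over each resonance stratum, and they raised the problem of understanding its monodromy. The results that they list concern genus zero: finite fibers with at most three poles \cite{GT}, and one-dimensional fibers \cite[Section~7]{CGPT1}. This paper studies the problem in higher dimension and in any genus. We first identify the cohomology of the fibers, with its monodromy, as the Fourier transform of the cohomology of another family.

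Fix $k,n\geq1$ and $g,p\geq0$ with $2g-2+n+p>0$. Fix integers $a_1,\dots,a_n$ of any sign and positive integers $b_1,\dots,b_p$. If $k\geq2$ we require $b_i=k$, so that the $k$-residue is linear in the differential. For a point $(X,z_1,\dots,z_n,x_1,\dots,x_p)$ of $\cM=\cM_{g,n+p}$, put
\[
A=\sum a_jz_j,\qquad B=\sum b_ix_i,\qquad \chi=\chi\bigl(X,K^k(B-A)\bigr).
\]

\begin{defn}
Let $\cE$ be the space of pairs formed by a point of $\cM$ and a section $\zeta\in H^0(K^k(B-A))$. The $k$-residues at the $x_i$ define a map $\Res\colon\cE\to\CC^p$.

The \emph{dual family} $\cG$ is the space of triples formed by a point of $\cM$, a section $v\in H^0(K^{1-k}(A))$ and a vector $u\in\CC^p$ such that, in a local coordinate $t$ centered at $x_i$,
\[
v=u_i\,(dt/t)^{1-k}+O(t^{b_i})\,(dt)^{1-k}\qquad(1\leq i\leq p).
\]
We denote by $\ev\colon\cG\to\CC^p$ the projection to $u$.
\end{defn}

If $\deg(A-B)=k(2g-2)$ and $\lambda\neq0$, then $\Res^{-1}(\lambda)$ is the isoresidual fiber of signature $(a_1,\dots,a_n,-b_1,\dots,-b_p)$, including its non-primitive components. Throughout, moduli spaces are treated as stacks and cohomology has coefficients in a field of characteristic zero. We write $\Four$ for the Fourier--Sato transform with kernel $\{\re\langle\lambda,u\rangle\geq0\}$, see \cite[Section~3.7]{KS}.

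\begin{thm}\label{thm:duality}
There is an isomorphism $R\Res_!\QQ\cong\Four(R\ev_!\QQ)[2(p-\chi)]$. In particular, for every $\lambda\in\CC^p$,
\[
H^i_c\bigl(\Res^{-1}(\lambda)\bigr)\cong H_c^{i+2(p-\chi)}(\cG_\lambda^+),
\qquad\text{where }\ \cG^+_\lambda=\{\re\langle\lambda,\ev\rangle\geq0\}\subset\cG .
\]
\end{thm}

For $k=1$ the section $v$ is a meromorphic function, and the dual family is made of Hurwitz spaces. The resonance arrangement then appears as the dual of the braid arrangement. For $k\geq2$ the inverse $1/v$ is a $(k-1)$-differential with residues $1/u_i$. Thus the theorem relates the isoresidual fibrations for consecutive values of $k$.

For the applications we take $k=1$ and all $b_i=1$, and we assume
\begin{equation}\label{eq:hyp}
a_j\geq1,\qquad \alpha:=\sum a_j\geq\max(3,2g-1),\qquad p>\alpha .
\end{equation}
Let $\Lambda\subset\CC^p$ be the hyperplane $\sum\lambda_i=0$. Let $\Lambda^\circ\subset\Lambda$ be the \emph{non-resonant locus}, where $\lambda_I=\sum_{i\in I}\lambda_i$ is nonzero for every nonempty proper subset $I$. For $\lambda\in\Lambda^\circ$, the \emph{isoresidual locus} $U_\lambda=\Res^{-1}(\lambda)$ is a smooth closed subvariety of $\cM$ of dimension
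\[
d=4g-3+n+p-\alpha .
\]
It is the closure of the image of the isoresidual fiber of signature $(a_1,\dots,a_n,1,\dots,1,-1,\dots,-1)$ under forgetting the additional simple zeros. Set $h=\alpha+1-g$.

\begin{thm}\label{thm:low}
Assume \eqref{eq:hyp}. For $\lambda\in\Lambda^\circ$ and $e\leq p-2h$ we have $H^e(U_\lambda)\cong H^e(\cM_{g,n+p})$, and $\pi_1(\Lambda^\circ)$ acts trivially on this space.
\end{thm}

The difference between $d$ and $p-2h$ does not depend on $p$. In the middle degree the monodromy is large.

\begin{thm}\label{thm:big}
Fix $g$ and $a_1,\dots,a_n$ as in \eqref{eq:hyp}. For all sufficiently large $p$, the representation of $\pi_1(\Lambda^\circ)$ on $H^d(U_\lambda,\CC)$ has an irreducible subquotient on which the Zariski closure of the monodromy is $\mathrm{Sp}_N$, $\mathrm{SO}_N$ or $\mathrm O_N$. Its dimension $N$ tends to infinity with $p$.
\end{thm}

In the basic case we can account for all of the cohomology. Let $g=0$ and $n=1$, and put the zero, of order $a$, at infinity. Then $U_\lambda$ is the open subset where the $x_i$ are distinct in
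\[
Y_\lambda=\Bigl\{x\in\PP\bigl(\CC^p/\CC(1,\dots,1)\bigr)\ :\ \sum_i\lambda_ix_i^j=0\ \text{ for }1\leq j\leq a\Bigr\}.
\]
This is a smooth complete intersection of dimension $d=p-2-a$.

\begin{thm}\label{thm:sphere}
Let $a\geq3$ be odd and let $p$ be sufficiently large. The Zariski closure of the monodromy on $H^d_{\rm prim}(Y_\lambda)$ is the full symplectic group if $d$ is odd. It contains the special orthogonal group if $d$ is even.
\end{thm}

These results do not settle the monodromy problem in full. Theorem~\ref{thm:duality} holds for all strata of abelian differentials. The other three theorems need many simple poles and forget the additional simple zeros. In particular, they say nothing about isoresidual curves.

Several ideas come from other subjects. The linear algebra behind Theorem~\ref{thm:duality} is the Fourier duality for maps of vector bundles, also known as dimensional reduction \cite{KS,Dav}. Fourier transforms of sheaves on hyperplane arrangements are studied in \cite{FKS}. Theorem~\ref{thm:low} is in the spirit of the geometric circle method \cite{BS}; stable homology of the strata themselves is treated in \cite{Tos}. The use of moments to compute monodromy is due to Larsen and Katz \cite{K3}. We use it through a theorem of Guralnick and Tiep \cite{GuT}, which relies on the classification of finite simple groups.

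\smallskip
\paragraph{\bf Organization of the paper:}
\begin{itemize}
\item In Section~\ref{sec:duality}, we prove Theorem~\ref{thm:duality} and describe the dual family.
\item In Section~\ref{sec:low}, we deduce Theorem~\ref{thm:low}.
\item In Section~\ref{sec:moments}, we compute the moments of an exponential sum over a Hurwitz space.
\item In Section~\ref{sec:big}, we extract a local system with large monodromy from this sum and locate it in $H^d(U_\lambda)$, proving Theorem~\ref{thm:big}.
\item In Section~\ref{sec:sphere}, we prove Theorem~\ref{thm:sphere}.
\end{itemize}

\section{The duality}\label{sec:duality}

\subsection{Serre duality in families}

Put $\cL=K^k(B-A)$ and $\cN=K^{1-k}(A)$. Let $D$ be a multiple of $z_1$ so large that $H^1(\cL(D))=0$ at every point of $\cM$. Then
\[
V=H^0(\cL(D)),\qquad W=H^0(\cL(D)|_D)
\]
are vector bundles on $\cM$ with $\rk V-\rk W=\chi$. Let $\delta\colon V\to W$ be the restriction, and let $r\colon V\to\CC^p$ be given by the $k$-residues. We have $\cE=\ker\delta$.

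\begin{lem}\label{lem:serre}
Taking the jet of $v$ along $D$ identifies $\cG$ with
\[
\{(w,u)\in W^\vee\times\CC^p\ :\ \delta^\vee w+r^\vee u=0\}.
\]
\end{lem}

\begin{proof}
The residue at $z_1$ of a product identifies $W^\vee$ with $H^0(\cN|_D)$. A vector $u$ defines a section of $\cN|_B$ with components $u_i(dt/t)^{1-k}$. The sum of the residues of its product with $s\in V$ is $\langle u,r(s)\rangle$.

The line bundle $\cN(-B-D)$ is Serre dual to $\cL(D)$, so it has no sections. We obtain an exact sequence
\[
0\to H^0(\cN)\to H^0(\cN|_{B+D})\to H^1(\cN(-B-D))=V^\vee ,
\]
whose last map is the sum of residues. This map sends $(w,u)$ to $\delta^\vee w+r^\vee u$. The construction commutes with base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Consider the closed subset
\[
Z=\bigl\{(s,w,u,\lambda)\ :\ \re\bigl(\langle w,\delta s\rangle+\langle u,r(s)-\lambda\rangle\bigr)\leq0\bigr\}
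\]
of $(V\times_\cM W^\vee)\times\CC^p\times\CC^p$, and let $\pi\colon Z\to\CC^p$ be the projection to $\lambda$. A closed half-space has no compactly supported cohomology. We use this to compute $R\pi_!\QQ$ in two ways.

Forget $(w,u)$ first. The fiber is a closed half-space unless $\delta s=0$ and $r(s)=\lambda$. In that case it is a complex vector space of dimension $\rk W+p$. Hence
\[
R\pi_!\QQ\cong R\Res_!\QQ\,[-2(\rk W+p)].
\]

Now forget $s$ first. By Lemma~\ref{lem:serre}, the fiber is a closed half-space unless $(w,u)\in\cG$. In that case it is the whole fiber of $V$ if $\re\langle\lambda,u\rangle\geq0$, and it is empty otherwise. Hence
\[
R\pi_!\QQ\cong\Four(R\ev_!\QQ)[-2\rk V].\qedhere
\]
\end{proof}

\subsection{The dual family for abelian differentials}\label{sub:hurwitz}

Let $k=1$ and $a_j\geq0$. A point of $\cG$ carries a function $v$ with poles bounded by $A$, such that $v-u_i$ vanishes to order at least $b_i$ at $x_i$. The constant functions form a closed subset $\cG^c=\cM\times\CC$.

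Call \emph{special values} of a nonconstant function on a pointed curve its finite critical values and its finite values at the marked points. Fix the pole orders of the function and the number $s$ of its special values. By the Riemann existence theorem, the resulting locus is a finite orbifold covering of the configuration space of $s$ points in $\CC$. This covering is described by the action of braids on tuples of permutations. Pole orders can only drop under specialization, and so can $s$ when the pole orders are fixed. Therefore these \emph{Hurwitz strata} make up the successive differences of a finite filtration by closed subsets.

It follows that the cohomology sheaves of $R\ev_!\QQ$ are locally constant on the strata of the braid arrangement $\{u_i=u_j\}$. At the level of microsupports, $\Four$ exchanges the conormal bundle of a linear subspace with that of its annihilator \cite[Theorem~5.5.5]{KS}. The annihilator of the diagonal attached to a partition is defined by $\lambda_I=0$ for all blocks $I$. Thus the sheaves $R^i\Res_!\QQ$ are local systems on $\Lambda^\circ$, in agreement with \cite{CMST}.

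\subsection{The dual family for $k\geq2$}

If $v\neq0$, then $1/v$ is a $(k-1)$-differential with no zeros outside the $z_j$. When $u_i\neq0$, it has order $-(k-1)$ at $x_i$ and $(k-1)$-residue $1/u_i$. So $\cG$ is the union of $\cM$ and finitely many strata of $(k-1)$-differentials, some of whose poles are unlabeled. Since the $a_j$ may be negative, Theorem~\ref{thm:duality} applies again to each of these strata, after labeling. After $k$ steps only Hurwitz spaces and moduli spaces of curves remain.

This explains the shape of the resonance hypersurfaces in \cite{CGPT2}. Such a hypersurface is parameterized by $R_i=r_i^k$ with $\sum r_i=0$, and its tangent hyperplanes have coordinates $u_i=r_i^{1-k}$. Its projective dual is therefore the resonance hypersurface for $k-1$, written in the variables $1/u_i$.

\begin{ex}
Take $k=2$ and the signature $(1,-1,-2,-2)$. Then $1/v$ is an abelian differential of signature $(1,-1,-1,-1)$. The space $\cG$ is the tautological line bundle over
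\[
\cM_{0,4}\cong\{[u_1:u_2]\ :\ u_1u_2(u_1+u_2)\neq0\}.
\]
The form $R_1u_1+R_2u_2$ vanishes on exactly one of its fibers if $R_1R_2(R_1-R_2)\neq0$. For all other $R\neq0$ it vanishes on none. Theorem~\ref{thm:duality} shows that the isoresidual fiber is one point in the first case and is empty in the second.
\end{ex}

\section{Cohomology in low degree}\label{sec:low}

From now on $k=1$, all $b_i=1$, and \eqref{eq:hyp} holds. Since $\alpha\geq2g-1$, the dual family is the vector bundle $H^0(\cO(A))$ of rank $h$ over $\cM$, with $u_i=v(x_i)$. We have $p-\chi=h$. A differential in $\cE$ is determined by its residues and its pointed curve. By the proof of Lemma~\ref{lem:serre},
\begin{equation}\label{eq:locus}
U_\lambda=\Bigl\{(X,z,x)\in\cM\ :\ \sum\lambda_iv(x_i)=0\ \text{ for all }v\in H^0(\cO(A))\Bigr\}.
\end{equation}
Since $p>\alpha$, the space $\cE$ is also a vector bundle. By period coordinates, $\Res$ is a submersion to $\Lambda$ on each stratum with $p$ simple poles. Hence $U_\lambda$ is smooth of dimension $d=\dim\cM-h+1$.

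Let $\cT$ be the orbifold of triples $(X,z,v)$ with $v\in H^0(\cO(A))$ nonconstant. It is irreducible of dimension
\[
m=3g-3+n+h=2g-2+n+\alpha .
\]

\begin{lem}\label{lem:fiber}
Let $(X,z,v)\in\cT$ and $\lambda\in\Lambda^\circ$, and put $X'=X\setminus\{z_1,\dots,z_n\}$. Let $Q$ be the set of $p$-tuples of distinct points of $X'$ with $\re\sum\lambda_iv(x_i)\geq0$. Then $H^j_c(Q)=0$ for $j>p+1$.
\end{lem}

\begin{proof}
The extension by zero of the constant sheaf from the configuration space to $(X')^p$ has a resolution whose term of degree $p-r$ is a sum of constant sheaves on diagonals with $r$ blocks \cite{Get}. For $r=1$ the diagonal is $X'$, which contributes in degree at most $(p-1)+2$.

For $r\geq2$ all block sums $\lambda_I$ are nonzero. It suffices to show that $H_c^j(\{\re f\geq0\})=0$ for $j>r$, where $f=\sum_I\lambda_Iv(y_I)$ on $(X')^r$. The complex $Rf_!\QQ[r]$ is the additive convolution of the perverse sheaves $(\lambda_Iv)_!\QQ[1]$. It is therefore perverse modulo constant complexes \cite[Section~2.6]{K2}.

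On a closed half-plane, constant complexes have no compactly supported cohomology, and $H^2_c$ of a constructible sheaf vanishes. So a perverse sheaf on $\CC$ has no compactly supported cohomology in positive degree there. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
As $\sum\lambda_i=0$, the set $\cG^c=\cM\times\CC$ is contained in $\cG_\lambda^+$. Its complement maps to $\cT$ with fibers $Q$. By Lemma~\ref{lem:fiber}, this complement has no compactly supported cohomology above degree $2m+p+1$. For $j\geq2m+p+2$ we obtain
\[
H_c^{j-2h}(U_\lambda)\cong H^j_c(\cG^+_\lambda)\cong H_c^{j-2}(\cM).
\]
These are isomorphisms of local systems on $\Lambda^\circ$, and the last one is constant. Poincar\'e duality turns the outer terms into cohomology of degree $e=2\dim\cM+2-j$. The condition on $j$ becomes $e\leq p-2h$.
\end{proof}

\section{Moments of an exponential sum}\label{sec:moments}

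In the remaining sections we do not distinguish zeros $z_j$ of equal order. This replaces the cohomology of $U_\lambda$ by a direct summand.

Suppose that $(X,z,v)\in\cT$ has pole orders $d_j\leq a_j$. By the Riemann--Hurwitz formula, it has at most $2g-2+n+\sum d_j$ special values. Let $\cH\subset\cT$ be the locus where there are $m$ of them. There $v$ has degree $\alpha$ and $m$ simple critical points with distinct finite values. The other Hurwitz strata have smaller dimension, so $\cH$ is open and dense.

On $\cH$ the monodromy group of $v$ is transitive and generated by transpositions. It is therefore $\mathfrak S_\alpha$, and the cover has no automorphisms. Hence $\cH$ is an irreducible affine variety, finite \'etale over the configuration space of $m$ points. Let $\cH^\circ\subset\cH$ be the open subset where the nonzero differences of critical values are pairwise distinct. It is stable under $v\mapsto\pm v+c$.

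We work over finite fields $\FF_q$ of a fixed characteristic $\ell$, which is chosen large in terms of all the other data, including $p$. Asymptotic statements refer to $q\to\infty$. Sheaves are $2$-adic, and we fix an isomorphism $\overline\QQ_2\cong\CC$. Let $\psi$ be a nontrivial character of $\FF_\ell$, extended to $\FF_q$ by the trace.

For nonconstant $v$, the direct image of the constant sheaf under the finite map $X\setminus v^{-1}(\infty)\to\Aa^1$ is the sum of the constant sheaf and a sheaf $\rho_v$ of rank $\deg v-1$. Define
\[
K_v(t)=\sum_{u\in\FF_q}\tr\rho_v(u)\,\psi(tu),\qquad
T(\lambda)=\sum_{v\in\cH^\circ(\FF_q)}\ \prod_{i=1}^pK_v(\lambda_i).
\]
The symmetries $v\mapsto-v$ and $v\mapsto v+c$ show that $T$ is real and vanishes outside $\Lambda$.

\begin{prop}\label{prop:moments}
If $p>2\kappa(m-1)+2$, then
\[
\sum_{\lambda\in\FF_q^p}T(\lambda)^{2\kappa}=\bigl((2\kappa-1)!!+o(1)\bigr)\,q^{\kappa(m+p+1)+p-1}.
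\]
\end{prop}

\begin{proof}
For $v\in\cH^\circ$, the sheaf $\rho_v$ is irreducible and tame, and its local monodromy at each critical value is a reflection. We use the following results of Katz \cite[Theorems~7.9.4 and~7.9.6]{K1}.
\begin{itemize}
\item On $\mathbb G_m$, the function $-K_v$ is the trace function of a lisse sheaf $\cF_v$ of rank $m$. This sheaf is pure of weight one and tame at $0$.
\item At $\infty$, the sheaf $\cF_v$ is the sum, over the critical values $c$, of $\cL_{\psi(ct)}$ twisted by the quadratic character.
\item Since the differences of critical values are distinct and $\ell$ is large, the geometric monodromy group of $\cF_v$ contains $\mathrm{SL}_m$.
\end{itemize}
Geometrically we also have $\cF_v^\vee\cong\cF_{-v}$.

Suppose that $\cF_{v'}\cong\cF_v\otimes L$ geometrically, with $L$ of rank one. Then $L$ is tame at $0$, and at $\infty$ it is isomorphic to some $\cL_{\psi(ct)}$. So $L\cong\cL_{\psi(ct)}$ on $\mathbb G_m$. Fourier inversion gives $\rho_{v'}\cong\rho_{v+c}$. An automorphism of $\mathfrak S_\alpha$ which preserves the permutation character is inner. Therefore $v'\cong v+c$ as covers.

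Expanding the power gives
\[
\sum_\lambda T(\lambda)^{2\kappa}=\sum_{v_1,\dots,v_{2\kappa}}S(v_1,\dots,v_{2\kappa})^p,
\qquad S=\sum_{t\in\FF_q}\prod_jK_{v_j}(t).
\]
The Weil bound gives $K_v(0)=O(q^{1/2})$. By Deligne's theorem \cite{De1}, we always have $S=O(q^{\kappa+1})$. Moreover $S=O(q^{\kappa+1/2})$ unless $\bigotimes\cF_{v_j}$ has nonzero geometric invariants. The tuples without invariants contribute $O(q^{2\kappa m+(\kappa+1/2)p})$, which is negligible by the assumption on $p$.

Call $i$ and $j$ equivalent if $v_j\cong\pm v_i+c$ for some $c$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition~1.8.2]{K1}, the monodromy group of $\bigoplus\cF_{v_j}$ contains an independent copy of $\mathrm{SL}_m$ for each equivalence class. If there are invariants, then no class is a singleton. The wild inertia at $\infty$ also forces a relation $\sum c_j=0$, where $c_j$ is a critical value of $v_j$. So the tuples with invariants and with $r$ classes lie in a subvariety of dimension at most
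\[
rm+(2\kappa-r)-1=r(m-1)+2\kappa-1 .
\]
Those with $r<\kappa$ are negligible.

If $r=\kappa$, the classes are pairs. Invariants exist exactly when each pair has the form $(v,-v+c)$ and the $\kappa$ constants $c$ add up to zero. Then $S=\sum_t\prod|K_v(t)|^2$, the product being over the pairs. The invariants form a line, and $S=(1+o(1))q^{\kappa+1}$. Each of the $(2\kappa-1)!!$ pairings gives $(1+o(1))q^{\kappa m+\kappa-1}$ such tuples, because $\cH^\circ$ is geometrically irreducible. The formula follows.
\end{proof}

\section{Large monodromy}\label{sec:big}

For $u\in\Aa^p$, let $N_u$ be the sheaf on $\cH$ with stalk $\bigotimes_i\rho_v(u_i)$ at $v$. Let $\cK^\circ$ be the complex on $\Aa^p$ with stalks $R\Gamma_c(\cH^\circ,N_u)$.

In this section $\Four$ denotes the transform with kernel $\cL_{\psi(\langle\lambda,u\rangle)}$. The functor $\Four[p]$ is an equivalence which preserves perverse sheaves and raises weights by $p$ \cite{Lau}. The trace function of $\Four(\cK^\circ)$ is $T$. Integrating along the fibers of $\cG\to\cM$ and using \eqref{eq:locus} gives the analogue of Theorem~\ref{thm:duality}:
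\begin{equation}\label{eq:ladic}
\Four(R\ev_!\overline\QQ_2)\cong R\Res_!\overline\QQ_2\,[-2h](-h).
\end{equation}

We first find a constituent of $\Four(\cK^\circ)$ with large monodromy. We then show that its inverse Fourier transform has too large a rank to be cancelled by the rest of $\cG$.

\subsection{The constituent of top weight}

\begin{lem}\label{lem:B}
Let $p$ be large and put $w=m+2p$. After a finite extension of the base field, the part of weight at least $w$ in the Grothendieck class of $\Four(\cK^\circ)$ is $\pm[\cB]$, where $\cB$ is a geometrically simple perverse sheaf of weight $w$ with support $\Lambda$. On a dense open subset of $\Lambda$ we have $\cB=\cB_0[p-1]$ with $\cB_0$ lisse. The geometric monodromy group of $\cB_0$ is $\mathrm{Sp}_N$, $\mathrm{SO}_N$ or $\mathrm O_N$, and $N$ tends to infinity with $p$.
\end{lem}

\begin{proof}
After a finite extension, write the class as $\sum n_{M,\beta}[M\otimes\beta^{\deg}]$ with integer coefficients. Here the $M$ are geometrically simple of weight zero and pairwise non-isomorphic geometrically. Let $w'$ be the largest weight that occurs. Over the extension of degree $\nu$, the orthogonality of trace functions \cite[Theorem~1.7.2]{K3} gives
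\[
q^{-w'}\sum_\lambda T(\lambda)^2=\sum_M\Bigl|\sum_{\beta\text{ of weight }w'}n_{M,\beta}\,(\beta/|\beta|)^\nu\Bigr|^2+o(1).
\]
The Ces\`aro mean in $\nu$ of the right side is the sum of the $n_{M,\beta}^2$ in weight $w'$. By Proposition~\ref{prop:moments} with $\kappa=1$, we get $w'=w$ and this sum is $1$. This defines $\cB$.

Let $Z$ be the support of $\cB$ and let $s=\dim Z$. The remaining terms of the class have weight at most $w-1$. On a dense open subset of $Z$, we therefore have
\begin{equation}\label{eq:approx}
T=\pm\tr\cB+O\bigl(q^{(w-s-1)/2}\bigr).
\end{equation}
Hence the sum of $T^2$ over $Z$ is at least $(1+o(1))q^w$. In particular $Z\subset\Lambda$. By Cauchy--Schwarz, the sum of $T^4$ is at least $(1+o(1))q^{2w-s}$. Proposition~\ref{prop:moments} with $\kappa=2$ shows that it is $O(q^{2w-p+1})$. Thus $s=p-1$ and $Z=\Lambda$.

Now suppose that $p>2(\kappa+1)(m-1)+2$. By H\"older's inequality and the moment of order $2\kappa+2$, a proper closed subset of $\Lambda$ contributes negligibly to the moment of order $2\kappa$. By \eqref{eq:approx}, the mean of the $2\kappa$-th power of the absolute value of the normalized trace of $\cB_0$ tends to $(2\kappa-1)!!$. The trace formula and \cite{De1} then give
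\[
\dim\bigl(\cB_0^{\otimes\kappa}\otimes(\cB_0^\vee)^{\otimes\kappa}\bigr)^{G}=(2\kappa-1)!!\,,
\]
where $G$ is the geometric monodromy group, which is reductive. Since $T$ is real, $\cB_0$ is geometrically self-dual. So $G$ lies in $\mathrm{Sp}_N$ or $\mathrm O_N$.

The inequality $N^{2\kappa}\geq(2\kappa-1)!!$ shows that $N$ tends to infinity with $p$. For $N>8$ the eighth moment of $\mathrm{Sp}_N$ and of $\mathrm O_N$ is $105$. By \cite[Theorem~1.4]{GuT}, a closed reductive subgroup with the same eighth moment contains the commutator subgroup. The case $\kappa=4$ completes the proof.
\end{proof}

\subsection{The rank on the Hurwitz side}

For fixed $p$ and large $\ell$, the Betti numbers below are the same as over $\CC$, by generic base change \cite{De2}. So we estimate them over $\CC$, for generic $u$. Implied constants do not depend on $p$.

\begin{lem}\label{lem:betti}
Let $Y$ be a fixed finite covering of an $e$-dimensional stratum of a fixed hyperplane arrangement in an affine space with coordinates $c_j$. Let $\cF$ be a sheaf on $Y$ with stalks of dimension at most $R$, locally constant on the strata cut out by the equations $c_j=u_i$. Then $\dim H^*_c(Y,\cF)=O(p^eR)$.
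\end{lem}

\begin{proof}
Push $\cF$ forward to the base of the covering. The enlarged arrangement has $O(p^t)$ strata of codimension $t$. Each one is the complement of $O(p)$ hyperplanes in $\CC^{e-t}$. Such a complement is homotopy equivalent to a complex whose number of cells is its total Betti number \cite{DP}, and this number is $O(p^{e-t})$. Apply Poincar\'e duality on each stratum and add the bounds.
\end{proof}

Call a quantity \emph{small} if it is $O\bigl(p^{m-1}(\alpha-1)^p\bigr)$. Let $\cQ$ be the simple perverse sheaf with $\Four(\cQ)[p]=\cB$.

\begin{lem}\label{lem:rank}
For large $p$, the generic rank of $\cQ$ on $\Aa^p$ is at least a positive constant times $p^m(\alpha-1)^p$. Moreover, $\cQ$ is a constituent of ${}^pH^{m+p}(\cK^\circ)$.
\end{lem}

\begin{proof}
The variety $\{(v,x_1,\dots,x_p):v\in\cH,\ v(x_i)=u_i\}$ is finite over $\cH$. It is smooth, because the critical values are local coordinates on $\cH$ and the $u_i$ are distinct. The sheaf $N_u$ is a direct summand of the direct image of its constant sheaf. Since $\cH$ is affine, the image of
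\[
\phi\colon H^*_c(\cH,N_u)\to H^*(\cH,N_u)
\]
lies in degree $m$. It is pure of weight $m$.

We claim that $\ker\phi$ has small dimension. Order the critical values and push $N_u$ forward to the ordered configuration space. Let $j$ be the inclusion of this space in $(\PP^1)^m$. The kernel is bounded by the cohomology of the boundary with coefficients in the image of our sheaf under $Rj_*$. Stratify $(\PP^1)^m$ by the coincidences among the coordinates, the $u_i$ and $\infty$. Locally this is a product of braid arrangements of bounded size. So the stalks on the boundary have total dimension $O((\alpha-1)^p)$. The boundary has dimension $m-1$, and Lemma~\ref{lem:betti} proves the claim. The same lemma shows that $H_c^*(\cH\setminus\cH^\circ,N_u)$ has small dimension.

It follows that, up to a small dimension, $H_c^*(\cH^\circ,N_u)$ is concentrated in degree $m$ and in weight $m$. By Lemma~\ref{lem:B}, the part of weight $m+p$ in the class of $\cK^\circ$ is $\pm[\cQ]$. Hence the generic rank of $\cQ$ differs from $|\chi_c(\cH,N_u)|$ by a small quantity.

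It remains to compute this Euler characteristic. Let $\gamma$ be the degree of $\cH$ over the unordered configuration space. Where exactly $s$ critical values lie among the $u_i$, the stalk of $N_u$ has dimension $(\alpha-1)^{p-s}(\alpha-2)^s$. The space of $r$ ordered distinct points in $\CC\setminus\{u_1,\dots,u_p\}$ has Euler characteristic $(-p)^r+O(p^{r-1})$. Up to a small error, we get
\[
\chi_c(\cH,N_u)=\frac{\gamma}{m!}\sum_{s=0}^m\binom ms p^s(-p)^{m-s}(\alpha-1)^{p-s}(\alpha-2)^s
=\frac{\gamma}{m!}\,(-p)^m(\alpha-1)^{p-m}.
\]
This gives the rank. For large $p$, the sheaf $\cQ$ can then occur only in degree $m$ of the generic stalk of $\cK^\circ$, that is, in perverse degree $m+p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:big}}

Call a complex on $\Aa^p$ \emph{irrelevant} if none of its perverse constituents is geometrically isomorphic to $\cQ$. For large $p$, a complex is irrelevant in each of the following cases.
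\begin{enumerate}
\item[(a)] Its support is a proper closed subset.
\item[(b)] Its generic stalk has small total dimension.
\item[(c)] It is pulled back by the projection forgetting some $u_i$.
\end{enumerate}
Cases (a) and (b) follow from Lemma~\ref{lem:rank}. In case (c), the Fourier transform is supported on $\{\lambda_i=0\}$, whereas $\cB$ has support $\Lambda$.

We claim that $R\ev_!\overline\QQ_2$ is obtained from $\cK^\circ$ and irrelevant complexes by finitely many distinguished triangles. By (a), we may discard the constant functions, and we may allow the points $x_i$ to coincide. We are left with the complex whose stalk at $u$ is
\[
R\Gamma_c\Bigl(\cT,\ \bigotimes_i(v_!\overline\QQ_2)(u_i)\Bigr),
\]
where $v$ is restricted to $X\setminus\{z_1,\dots,z_n\}$.

Filter $\cT$ by $\cH^\circ$, by $\cH\setminus\cH^\circ$, and by the other Hurwitz strata. On each piece, $v_!\overline\QQ_2$ is the kernel of a surjection from $\overline\QQ_2\oplus\rho_v$ to the sum of the skyscrapers at the finite values $v(z_j)$. There are at most $n-1\leq\alpha-1$ such skyscrapers. Expand the tensor product accordingly.

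A term containing a constant factor is irrelevant by (c). In any other term the sheaf has stalks of dimension at most $(\alpha-1)^p$. All pieces except $\cH^\circ$ have dimension at most $m-1$, so their terms are irrelevant by Lemma~\ref{lem:betti} and (b). On $\cH^\circ$ there are no skyscrapers, and the remaining term is $\cK^\circ$. This proves the claim.

Consequently $\cQ$ is a constituent of ${}^pH^{m+p}(R\ev_!\overline\QQ_2)$. By \eqref{eq:ladic}, on a dense open subset of $\Lambda$ the sheaf $\cB_0$ is geometrically a subquotient of $R^i\Res_!\overline\QQ_2$ for
\[
i=(m+2p)-(p-1)-2h=d .
\]

The sheaf $R^d\Res_!\overline\QQ_2$ is defined over $\mathbb Z[1/2]$, and it is lisse on a dense open subset of $\Lambda$. For all but finitely many $\ell$, its geometric monodromy group in characteristic $\ell$ is conjugate to the one in characteristic zero \cite[Theorem~8.18.2]{K1}. Shrinking $\Lambda^\circ$ does not change the latter group. So $H^d_c(U_\lambda,\CC)$ has a subquotient with the monodromy described in Lemma~\ref{lem:B}. The same holds for its dual $H^d(U_\lambda,\CC)$. \qed

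\section{One zero on the Riemann sphere}\label{sec:sphere}

Let $g=0$, $n=1$ and $\alpha=a$, so that $m=a-1$. The functions $v$ are the polynomials of degree at most $a$.

We first check that $Y_\lambda$ is smooth. At a point of $Y_\lambda$, group the indices according to the value of $x_i$. There are at least two groups, so every group has a nonzero sum of residues. By the Vandermonde determinant, there are then at least $a+2$ groups. Hence the matrix $(\lambda_ix_i^{j-1})$ has rank $a$.

\begin{lem}\label{lem:poly}
Let $a$ be odd, and let $v$ be a polynomial of degree at most $a$. Let $\rho$ be a geometrically irreducible constituent of $\rho_v$. Suppose that $\rho$ is ramified at $s$ critical values of $v$ and unramified at the $f$ others. Then $2f+s\leq a-1$. Equality implies that $v\in\cH$.
\end{lem}

\begin{proof}
The orbits of the kernel of $\rho$ form a system of blocks for the monodromy group of $v$. This gives a decomposition $v=v'\circ v''$ into polynomials of degrees $e'\geq2$ and $e''\geq1$. The representation $\rho$ is faithful on the monodromy group of $v'$. It is therefore ramified exactly at the critical values of $v'$. Any other critical value of $v$ comes from a critical point of $v''$. So $s\leq e'-1$ and $f\leq e''-1$, and
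\[
2f+s\leq2e''+e'-3=e'e''-1-(e'-2)(e''-1)\leq a-1 .
\]
Equality forces $e'e''=a$. Since $a$ is odd, we then have $e'\neq2$. Hence $e''=1$ and $s=a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\lambda\in\Lambda^\circ(\FF_q)$. The system $\sum\lambda_ix_i^j=0$, for $0\leq j\leq a$, has $q\bigl(1+(q-1)\#Y_\lambda(\FF_q)\bigr)$ solutions in $\FF_q^p$. Count them by orthogonality of characters and separate the constant polynomials. The trace formula for the complete intersection $Y_\lambda$ gives
\[
\sum_{1\leq\deg v\leq a}\ \prod_iK_v(\lambda_i)=(-1)^dq^{a+2}(q-1)\,\tau(\lambda),
\]
where $\tau(\lambda)$ is the trace of Frobenius on $H^d_{\rm prim}(Y_\lambda)$.

Each point of $\cH^\circ(\FF_q)$ is an orbit of $q(q-1)$ polynomials under affine substitutions. So the left side equals $q(q-1)T(\lambda)+T'(\lambda)$, where $T'$ is the sum over the polynomials outside $\cH^\circ$. By Plancherel's formula,
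\[
\sum_{\lambda\in\FF_q^p}|T'(\lambda)|^2=\sum_{v_1,v_2\notin\cH^\circ}\Bigl(q\sum_u\tr\rho_{v_1}(u)\,\tr\rho_{v_2}(u)\Bigr)^p .
\]
The expression in parentheses is always $O(q^2)$. It is $O(q^{3/2})$ unless $\rho_{v_1}$ and $\rho_{v_2}$ have a common geometric constituent.

Suppose that they have one. In the notation of Lemma~\ref{lem:poly}, the two polynomials have at most $f_1+f_2+s\leq a-1$ critical values altogether. If equality holds, then $v_1\in\cH\setminus\cH^\circ$, so these values satisfy one of finitely many nontrivial linear relations. In either case they depend on at most $a-2$ parameters. A polynomial of bounded degree is determined by its critical values up to finitely many choices and an affine substitution. Such pairs therefore lie in a variety of dimension at most $a+2$. For $p>2a-2$ we obtain
\[
\sum_\lambda|T'(\lambda)|^2=O(q^{a+2+2p})+O(q^{2a+2+3p/2})=o\bigl(q^{4+w}\bigr),
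\]
where $w=a-1+2p$ as in Lemma~\ref{lem:B}.

Together with \eqref{eq:approx}, this shows that, for a suitable sign, the sum of $|q^{a+1}\tau\mp\tr\cB_0|^2$ over a dense open subset of $\Lambda$ is $o(q^w)$. Both terms are trace functions of lisse sheaves which are pure of weight $a+p=w-\dim\Lambda$. By orthogonality, the local system $H^d_{\rm prim}(Y_\lambda)$ is geometrically isomorphic to $\cB_0$.

Lemma~\ref{lem:B} now gives its monodromy group in characteristic $\ell$, and \cite[Theorem~8.18.2]{K1} transfers it to characteristic zero. The invariant bilinear form is the intersection form, which is alternating exactly when $d$ is odd.
\end{proof}

\end{document}
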